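\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{questintro}[thmintro]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\link}{\operatorname{Lk}}
\newcommand{\CAT}{\mathrm{CAT}}

\title[The Hopf property for Artin groups]{A short proof of the Hopf property\\ for Artin groups of large and hyperbolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mangioni and Sisto established the Hopf property for Artin groups of large and hyperbolic type, under a restriction on the defining graph. We give a short proof which needs no such restriction, and which applies to all two-dimensional Artin groups of hyperbolic type.

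The key observation is that every finitely generated, residually hyperbolic group is Hopfian. We then build enough hyperbolic quotients directly, from complexes of finite groups.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A group is \emph{Hopfian} if all its surjective endomorphisms are injective. By a theorem of Malcev \cite{Malcev}, this holds for finitely generated residually finite groups, and by theorems of Sela \cite{SelaHopf} and Weidmann--Reinfeldt \cite{WR} it holds for hyperbolic groups. In this paper we point out a common generalisation of these two facts, and we apply it to Artin groups.

\subsection*{Hopf property for Artin groups}
Let $\Gamma$ be a finite simplicial graph, each of whose edges $e$ carries an integer label $m_e\ge2$. The \emph{Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, and each edge $e=\{a,b\}$ imposes the relation $aba\cdots=bab\cdots$, with $m_e$ letters on each side. One says that $A_\Gamma$ is of \emph{large and hyperbolic type} if no label equals $2$ and no triangle is labelled $(3,3,3)$.

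Mangioni and Sisto proved that such a group is Hopfian provided that, in their terminology, every hanging component of $\Gamma$ is broad or a needle \cite[Theorem~6.6]{MS}. They asked whether this assumption can be dropped. We show that it can.

\begin{thmintro}\label{thmintro:hopf}
Every Artin group of large and hyperbolic type is Hopfian. More generally, $A_\Gamma$ is Hopfian whenever
\begin{equation}\label{eq:cycle}
\sum_{e\in c}\Big(1-\frac1{m_e}\Big)>2\qquad\text{for every embedded cycle $c$ of $\Gamma$.}\tag{$*$}
\end{equation}
\end{thmintro}

Condition \eqref{eq:cycle} is automatic for cycles of length at least five. It therefore says that $\sum 1/m_e<1$ on every triangle, and that no square is labelled $(2,2,2,2)$. The groups satisfying it are known as \emph{two-dimensional of hyperbolic type}, and they include those of large and hyperbolic type.

Theorem~\ref{thmintro:hopf} follows immediately from the next two statements.

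\subsection*{A criterion for the Hopf property}
A group is \emph{residually hyperbolic} if each non-trivial element survives in some hyperbolic quotient.

\begin{propintro}[see Section~\ref{sec:criterion}]\label{propintro:criterion}
Finitely generated residually hyperbolic groups are Hopfian.
\end{propintro}

The criterion used in \cite[Lemma~5.3]{MS} asks for Hopfian quotients to which a power of the given epimorphism $\phi$ descends. To find them one has to understand what $\phi$ does to centralisers, and this is the source of both the case analysis and the restriction on $\Gamma$. With Proposition~\ref{propintro:criterion}, nothing needs to be known about $\phi$.

\subsection*{Hyperbolic quotients}
\begin{thmintro}[see Section~\ref{sec:artin}]\label{thmintro:reshyp}
If $\Gamma$ satisfies \eqref{eq:cycle}, then $A_\Gamma$ is residually hyperbolic.
\end{thmintro}

For large and hyperbolic type, this statement is due to Mangioni--Sisto \cite{MS} and, independently, Goldman \cite{Goldman}. We give a direct proof, which uses no result from either paper.

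\subsubsection*{Tools and techniques}
As the quotients need not be compatible with any endomorphism, we may pick the most convenient ones. We replace the dihedral Artin group carried by each edge of $\Gamma$ with a \emph{finite} quotient. If these finite groups have no short relations, then the resulting quotient of $A_\Gamma$ acts geometrically on a $\CAT(-1)$ complex. If they also preserve finitely many angles, then a given geodesic of the Deligne complex projects to a geodesic, and so a given element survives. Both requirements follow from one area estimate in a regular tiling of the hyperbolic plane.

Apart from textbook material, the only result we quote is that hyperbolic groups are equationally Noetherian.

\subsubsection*{Comparison with earlier work}
The proof in \cite{MS} also relies on that result (see the proof of \cite[Theorem~5.7]{MS}). In addition, it uses the hierarchical hyperbolicity of $A_\Gamma$ \cite{HMS}, a Dehn filling theorem for short hierarchically hyperbolic groups, the Hopf property for certain relatively hyperbolic groups \cite{GH}, and the structure of centralisers and parabolic subgroups of $A_\Gamma$. None of these is needed here. In particular, we bypass the Dehn filling theorem of \cite{MS}, which has other applications, and we do not reprove it.

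The closest precedent for our construction is \cite{Goldman}. Goldman studies the Shephard quotients of $A_\Gamma$, in which the generators have finite order. She relates their dihedral subgroups to triangle groups, bounds the syllable length of their relations, and builds an analogue of the Deligne complex. We borrow this scheme from her. Her dihedral quotients are in general infinite, so that route to hyperbolic groups passes through relative hyperbolicity and a further Dehn filling. Finite local groups make both steps unnecessary. The metric we use is the standard one, see \cite{CD,CC,MP}.

Finally, Blufstein, Martin and Vaskou \cite{BMV} obtain the Hopf property for some subclasses, such as complete graphs with labels at least $4$, by classifying homomorphisms.

\subsection*{Future directions}
Condition \eqref{eq:cycle} is only used to make our complexes negatively curved. It fails for a $(3,3,3)$ triangle, so our argument does not settle the following.

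\begin{questintro}
Is every large-type Artin group residually equationally Noetherian, and therefore Hopfian?
\end{questintro}

\subsection*{Outline}
Section~\ref{sec:criterion} proves Proposition~\ref{propintro:criterion}. In Section~\ref{sec:dihedral} we construct the finite quotients of dihedral Artin groups, and in Section~\ref{sec:artin} we assemble them to prove Theorem~\ref{thmintro:reshyp}.

\section{Hopf property from hyperbolic quotients}\label{sec:criterion}

We only need the coefficient-free form of the following notion.

\begin{defn}
A group $H$ is \emph{equationally Noetherian} if every subset $S$ of a finitely generated free group $\mathbb F$ has a finite subset $S_0$ such that every homomorphism $\mathbb F\to H$ which kills $S_0$ also kills $S$.
\end{defn}

\begin{thm}[{\cite[Corollary~6.13]{WR}; see \cite{SelaVII} for the torsion-free case}]\label{thm:noetherian}
Every hyperbolic group is equationally Noetherian.
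\end{thm}

\begin{lemma}\label{lem:kernel}
Let $\phi$ be a surjective endomorphism of a finitely generated group $G$, and let $H$ be equationally Noetherian. Then every homomorphism $q\colon G\to H$ kills $\ker\phi$.
\end{lemma}

\begin{proof}
Let $p\colon\mathbb F\to G$ be an epimorphism from a finitely generated free group. The subgroups $K_n=\ker(\phi^n p)$ form an ascending chain. Let $S$ be their union, and choose $n$ such that $K_n$ contains the finite set $S_0$. The homomorphism $q\phi^np$ kills $K_n$, so it kills $S$.

Now let $g\in\ker\phi$. By surjectivity, $g=\phi^np(x)$ for some $x\in\mathbb F$. Then $x\in K_{n+1}\subseteq S$, whence $q(g)=q\phi^np(x)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propintro:criterion}]
By Theorem~\ref{thm:noetherian} and Lemma~\ref{lem:kernel}, the kernel of a surjective endomorphism dies in every hyperbolic quotient, so it is trivial.
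\end{proof}

\begin{rem}
Lemma~\ref{lem:kernel} is a variation on the well-known proof that finitely generated equationally Noetherian groups are Hopfian, which Groves and Hull extend to limit groups over an equationally Noetherian \emph{family} \cite[Section~3]{GH}. As they note, hyperbolic groups do not form such a family. The point is that no uniformity is needed: the integer $n$ depends on $H$, but the conclusion does not involve $n$. We do not know a reference for this observation.
\end{rem}

\section{Finite quotients of dihedral Artin groups}\label{sec:dihedral}

In this Section we fix $m\ge2$, and we let $D=\langle a,b\rangle$ be the Artin group of a single edge with label $m$.

\begin{defn}
An \emph{alternating word} with $\ell$ \emph{syllables} is a word $s_1^{k_1}\cdots s_\ell^{k_\ell}$, where $k_i\in\Z$ and the letters $s_i$ alternate between $a$ and $b$. It is \emph{$N$-reduced} if no $k_i$ is divisible by $N$.
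\end{defn}

\begin{prop}\label{prop:dihedral}
For every finite subset $F\subset D$ there exists $N_0\ge2$ such that, for every positive multiple $N$ of $N_0$, the group $D$ has a finite quotient $Q$ with the following properties.
\begin{enumerate}
\item\label{item:order} Both $a$ and $b$ have order $N$ in $Q$.
\item\label{item:girth} If $\ell$ is even and $0<\ell<2m$, then no $N$-reduced word with $\ell$ syllables is trivial in $Q$.
\item\label{item:sep} Let $g\in F$, and let $P=\langle s_1\rangle\cdots\langle s_\ell\rangle\subseteq D$, where $s_i\in\{a,b\}$ and $0\le\ell\le m$. If the image of $g$ in $Q$ lies in the image of $P$, then $g\in P$.
\end{enumerate}
\end{prop}

Here the empty product is $\{1\}$. If $m=2$ then $D=\Z^2$, and $Q=(\Z/N)^2$ works for all large $N$. For the rest of the Section we assume that $m\ge3$.

\subsection{Words as paths in a tiling}
Let $N\ge4m$, and tile the hyperbolic plane by regular $m$-gons with angles $2\pi/N$. All paths below lie in the $1$-skeleton of the tiling, and their length is measured by giving each edge length one.

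\begin{lemma}\label{lem:area}
If an embedded cycle has length $\ell$, then $\ell\ge m$ and the cycle encloses fewer than $2\ell$ tiles.
\end{lemma}

\begin{proof}
By Gauss--Bonnet, a tile has area $(m-2-2m/N)\pi\ge(m-5/2)\pi$, while the enclosed polygon has area less than $(\ell-2)\pi$. So the number $t$ of enclosed tiles satisfies $t(m-5/2)<\ell-2$. Both claims follow, since $t\ge1$ and $m-5/2\ge1/2$.
\end{proof}

In particular, a path without backtracking takes at least $m$ steps to return to a vertex.

Fix an edge $e_0$, with endpoints $x_a$ and $x_b$. Let each letter $s\in\{a,b\}$ act on the tiling as the anticlockwise rotation by $2\pi/N$ about $x_s$. Given a non-empty alternating word $w=s_1^{k_1}\cdots s_\ell^{k_\ell}$, let $w_i$ be the product of its first $i$ syllables, let $s_{\ell+1}$ be the letter other than $s_\ell$, and set
\[
e_i=w_ie_0\quad(0\le i\le\ell),\qquad v_i=w_{i-1}x_{s_i}\quad(1\le i\le\ell+1).
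\]
For $1\le i\le\ell$, the edge $e_i$ joins $v_i$ to $v_{i+1}$, and
\begin{equation}\label{eq:turn}
e_i\text{ is obtained by rotating $e_{i-1}$ about $v_i$ by }2\pi k_i/N.
\end{equation}
Thus $e_0,\dots,e_\ell$ is an edge path, and it does not backtrack if $w$ is $N$-reduced.

Suppose that $\ell=m$ and all $k_i$ equal $1$. By \eqref{eq:turn} the path runs around a tile, so $e_m=e_0$ and $v_{m+1}=v_1$. Hence $w$ fixes $x_a$ and $x_b$ if $m$ is even, and swaps them if $m$ is odd. An orientation-preserving isometry is determined by the images of two points, so the two sides of the defining relation of $D$ act in the same way. We therefore have a homomorphism
\[
\rho_N\colon D\to\mathrm{PSL}_2(\R).
\]

\subsection{Proof of Proposition~\ref{prop:dihedral}}
The idea is that the tiling bounds the exponents of the relevant words, modulo $N$, by a constant independent of $N$. This leaves finitely many words, and a finite quotient chosen in advance takes care of them.

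\medskip\noindent\textbf{Step 1: Construction of $Q$.}
The group $D$ is residually finite. Indeed, its quotient by the centre is a free product of two cyclic groups, and the exponent sum $D\to\Z$ is injective on the centre, which is generated by a power of $ab$. Let $r\ge3$ bound the word length of all elements of $F$, and set
\[
R=2(r+1)m^2.
\]
Choose a finite quotient $E$ of $D$ in which the ball of radius $R$ injects. Set $N_0=4m|E|$, and let $N$ be a positive multiple of $N_0$.

Since $\rho_N(a)$ and $\rho_N(b)$ have order $N$, the elements of $F$ and the alternating words with at most $2m$ syllables represent a finite subset of $\rho_N(D)$. Finitely generated linear groups are residually finite \cite{Malcev}, so this subset injects in a finite quotient $E'$ of $\rho_N(D)$.

Let $Q$ be the image of $D$ in $E\times E'$. The generators have order dividing $N$ in $E$ and order exactly $N$ in $E'$, which gives \eqref{item:order}. In particular, changing the exponents of a word modulo $N$ does not change its image in $Q$.

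\medskip\noindent\textbf{Step 2: Proof of \eqref{item:girth}.}
Suppose that $w=s_1^{k_1}\cdots s_\ell^{k_\ell}$ is $N$-reduced and trivial in $Q$, with $\ell$ even and $0<\ell<2m$. By the choice of $E'$ we have $\rho_N(w)=1$, so $e_\ell=e_0$ and $v_{\ell+1}=v_1$. Thus $e_1,\dots,e_\ell$ is a closed path which, read cyclically, does not backtrack. It is embedded, since a repeated vertex would split it into two closed paths of length at least $m$ each.

Let $t_i$ be the number of enclosed tiles which contain $v_i$. By Lemma~\ref{lem:area}, $1\le t_i<4m$. The enclosed region stays on the same side of the path, so by \eqref{eq:turn} either $k_i\equiv t_i$ for all $i$ or $k_i\equiv-t_i$ for all $i$, modulo $N$. Replace the exponents of $w$ accordingly. The new word has length at most $8m^2\le R$ and is trivial in $E$, so it is trivial in $D$. This is absurd, as its exponent sum is non-zero.

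\medskip\noindent\textbf{Step 3: Proof of \eqref{item:sep}.}
Take an element of $P$ with the same image as $g$ in $Q$. Repeatedly merge adjacent powers of the same letter, and delete powers whose exponent is divisible by $N$. This replaces $P$ by a product contained in it, so we may assume that $g$ agrees in $Q$ with an $N$-reduced word $w=s_1^{k_1}\cdots s_\ell^{k_\ell}$, where $\ell\le m$. By the choice of $E'$ we have $\rho_N(g)=\rho_N(w)$.

We claim that each $k_i$ is congruent modulo $N$ to an integer of absolute value at most $2(r+1)m$. Let $p_j$ be the midpoint of $e_j$. Since $\ell\le m$, the vertices $v_1,\dots,v_\ell$ are distinct. So the path of $w$ joins $p_0$ to $p_{i-1}$, and $p_i$ to $p_\ell$, by subpaths which avoid $v_i$ and have total length $\ell-1$.

Next, write $g$ as a word of length at most $r$ in $a^{\pm1},b^{\pm1}$. Applying its prefixes to $e_0$ gives a sequence of edges from $e_0$ to $ge_0=e_\ell$, in which any two consecutive edges are sides of a common tile. Their midpoints are joined by an arc in the boundary of this tile which avoids $v_i$, because a circle minus a point is connected. Hence $p_0$ is joined to $p_\ell$ by a path of length at most $rm$ which avoids $v_i$.

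The union of these three paths contains an embedded arc from $p_{i-1}$ to $p_i$ which avoids $v_i$. Adding the half-edges $[p_{i-1},v_i]$ and $[v_i,p_i]$ gives an embedded cycle of length at most $(r+1)m$. This cycle encloses all the tiles at $v_i$ in one of the two sectors between $e_{i-1}$ and $e_i$. By Lemma~\ref{lem:area} there are fewer than $2(r+1)m$ of them, and the claim follows from \eqref{eq:turn}.

By the claim, $g$ has the same image in $Q$, hence in $E$, as an element of $P$ of length at most $R$. Since the ball of radius $R$ injects in $E$, the two elements are equal. \qed

\section{Hyperbolic quotients of Artin groups}\label{sec:artin}

In this Section $\Gamma$ satisfies \eqref{eq:cycle}, and $D_e$ denotes the Artin group of an edge $e$ of $\Gamma$.

\subsection{Coset graphs}
\begin{defn}
Let $e=\{a,b\}$, and let $G_e$ be a quotient of $D_e$. The \emph{coset graph} $L(G_e)$ has vertex set $G_e/\langle a\rangle\sqcup G_e/\langle b\rangle$, and each $h\in G_e$ labels an edge joining $h\langle a\rangle$ to $h\langle b\rangle$. We say that the vertex $h\langle s\rangle$ has \emph{type} $s$. Every edge is given length $\pi/m_e$.
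\end{defn}

Two edges $h,h'$ share their vertex of type $s$ exactly when $h^{-1}h'\in\langle s\rangle$. Thus an embedded cycle with $\ell$ edges, where $\ell$ is necessarily even, gives an alternating word with $\ell$ syllables which is trivial in $G_e$, although none of its syllables is.

It follows that $L(Q)$ has no embedded cycle of length less than $2\pi$, for every $Q$ as in Proposition~\ref{prop:dihedral}. The same is true of $L(D_e)$, since an alternating word with non-zero exponents is $N$-reduced for all large $N$. (This last fact is originally due to Appel and Schupp \cite[Lemma~6]{AS}.)

\subsection{Complexes of groups}
Consider the poset consisting of $\emptyset$, the vertices of $\Gamma$ and the edges of $\Gamma$, ordered by inclusion. Its geometric realisation $K$ has a vertex $v_\sigma$ for each element $\sigma$, and is a cone with apex $v_\emptyset$. For $x\in K$, let $\sigma(x)$ be the least element of the chain whose open simplex contains $x$.

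Give each edge $[v_\emptyset,v_s]$ length $\varepsilon>0$. For $s\in e$, make $[v_\emptyset,v_s,v_e]$ a hyperbolic triangle with angle $\pi/2$ at $v_s$ and angle $\pi/(2m_e)$ at $v_e$. Its angle $\theta_e$ at $v_\emptyset$ satisfies $\cosh\varepsilon\,\sin\theta_e=\cos(\pi/(2m_e))$, so $2\theta_e\to\pi(1-1/m_e)$ as $\varepsilon\to0$. By \eqref{eq:cycle}, we can fix $\varepsilon$ such that
\begin{equation}\label{eq:apex}
\sum_{e\in c}2\theta_e\ge2\pi\qquad\text{for every embedded cycle $c$ of $\Gamma$.}
\end{equation}

Now suppose we are given a cyclic group $G_s=\langle s\rangle$ for each vertex $s$, and a quotient $G_e$ of $D_e$ for each edge $e$, such that $s\mapsto s$ embeds $G_s$ in $G_e$ whenever $s\in e$. Together with $G_\emptyset=\{1\}$, these form a simple complex of groups over $K$. Let $G$ be its direct limit, that is, the free product of all the $G_\sigma$ with each $G_s$ identified with its images. The group $G$ acts on the \emph{development}
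\[
(G\times K)/\!\sim,\qquad\text{where }(u,x)\sim(uh,x)\text{ for all }h\in G_{\sigma(x)}.
\]
We identify $K$ with $\{1\}\times K$, which is a fundamental domain.

\begin{lemma}\label{lem:cat}
Suppose that no $L(G_e)$ has an embedded cycle of length less than $2\pi$. Then every $G_\sigma$ embeds in $G$, and the development is $\CAT(-1)$.
\end{lemma}

\begin{proof}
We use the standard developability theorem \cite[Theorem~II.12.28]{BH}, together with the link condition \cite[II.5.2 and II.5.6]{BH}. For a simple complex of groups over a finite, simply connected, piecewise hyperbolic complex of dimension at most two, they give both conclusions as soon as the vertex links in the local developments have no embedded cycle of length less than $2\pi$. Here the links are as follows.
\begin{itemize}
\item At $v_\emptyset$ the link is $\Gamma$, with the edge $e$ of length $2\theta_e$, so \eqref{eq:apex} applies.
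\item At $v_s$ it is the complete bipartite graph on $G_s$ and $\{e: s\in e\}$. Its edges have length $\pi/2$, and each embedded cycle has at least four of them.
\item At $v_e$ it is $L(G_e)$, where the edge labelled $h$ comes from the translate $hK$. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thmintro:reshyp}}
Taking $G_s=\Z$ and $G_e=D_e$ gives $G=A_\Gamma$. The development $X$ is the \emph{Deligne complex}, and Lemma~\ref{lem:cat} applies to it. Let $g\in A_\Gamma-\{1\}$. The stabiliser of $v_\emptyset$ is trivial, so the geodesic $\gamma$ from $v_\emptyset$ to $gv_\emptyset$ has positive length.

We recall two facts about piecewise hyperbolic complexes with finitely many shapes \cite[Chapter~I.7]{BH}. First, a geodesic segment is a concatenation of finitely many segments, each contained in a simplex. Second, such a concatenation is a local geodesic if and only if, at every breakpoint, the directions of the two adjacent segments are at distance at least $\pi$ in the link.

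\medskip\noindent\textbf{Step 1: Choosing the quotient.}
Subdivide $\gamma$ as above. For each breakpoint, translate the two adjacent segments by an element of $A_\Gamma$ so that the first one lies in $K$. They then meet at a point $y\in K$, and the second one lies in $hK$ for some $h\in G_{\sigma(y)}$. Record one such $h$ for each breakpoint, and let $F_\sigma\subseteq G_\sigma$ be the finite set of elements recorded when $\sigma(y)=\sigma$.

Apply Proposition~\ref{prop:dihedral} to each $F_e\subset D_e$, with the same $N$ for all edges, to obtain finite quotients $Q_e$. We take $N$ so large that the non-trivial elements of each $F_s\subset\Z$ survive in $\Z/N$. Let $H$ and $Y$ be the direct limit and the development for the groups $\Z/N$ and $Q_e$.

By Lemma~\ref{lem:cat}, $Y$ is $\CAT(-1)$. The local groups are finite, so $Y$ is locally finite and $H$ acts on it properly and cocompactly. Hence $H$ is hyperbolic. The quotient maps of the local groups induce an epimorphism $q\colon A_\Gamma\to H$ and a $q$-equivariant map
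\[
f\colon X\to Y,\qquad f(u,x)=(q(u),x),
\]
which sends each simplex isometrically onto a simplex.

\medskip\noindent\textbf{Step 2: The path $f\circ\gamma$ is a local geodesic.}
By equivariance, it suffices to consider the translated pairs of segments from Step~1. Fix one of them, with its point $y$ and its element $h$. Let $\xi,\eta$ be the directions of the first and the second segment in $\link_X(y)$, which are at distance at least $\pi$. We must show that the same holds for their images $\bar\xi,\bar\eta\in\link_Y(f(y))$.

If $\sigma(y)=\emptyset$, then both links are $\link_K(y)$ and there is nothing to prove.

If $\sigma(y)=s$ is a vertex of $\Gamma$, then the two links consist of copies of $\link_K(y)$, indexed by $\Z$ and by $\Z/N$ respectively, glued along the directions tangent to the edges $[v_s,v_e]$. The distance between two points depends only on their positions in $\link_K(y)$, and on whether their copies have the same index. Since $q(h)=1$ only if $h=1$, the distance between $\xi$ and $\eta$ is preserved.

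Finally, suppose that $y=v_e$. Then $\xi$ and $\eta$ lie on the edges of $L(D_e)$ labelled $1$ and $h$. Assume that $\bar\xi$ and $\bar\eta$ are joined in $L(Q_e)$ by a geodesic $\alpha$ of length less than $\pi$. Let $s_1,\dots,s_\ell$ be the types of the vertices lying on $\alpha$, in order, and note that $\ell\le m_e$. If $\ell=0$ then $q(h)=1$. Otherwise the first vertex is an endpoint of the edge $1$, and the last is an endpoint of the edge $q(h)$. In either case $q(h)\in\langle s_1\rangle\cdots\langle s_\ell\rangle$, so Proposition~\ref{prop:dihedral}\eqref{item:sep} gives
\[
h=s_1^{k_1}\cdots s_\ell^{k_\ell}\quad\text{in }D_e,
\]
for some integers $k_i$. If $\ell=0$ then $h=1$, and $\alpha$ lifts to the edge $1$ of $L(D_e)$. If $\ell\ge1$, the edges labelled $s_1^{k_1}\cdots s_i^{k_i}$, for $1\le i<\ell$, form a path in $L(D_e)$ from $\langle s_1\rangle$ to $h\langle s_\ell\rangle$. We extend it by lifting the initial and final portions of $\alpha$ to the edges $1$ and $h$. In both cases we have joined $\xi$ to $\eta$ by a path of the same length as $\alpha$, which is a contradiction.

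\medskip\noindent\textbf{Step 3: Conclusion.}
Local geodesics in a $\CAT(-1)$ space are geodesics \cite[Proposition~II.1.4]{BH}. Therefore the endpoints $v_\emptyset$ and $q(g)v_\emptyset$ of $f\circ\gamma$ are distinct, and $g$ survives in the hyperbolic group $H$. This proves Theorem~\ref{thmintro:reshyp}, and Theorem~\ref{thmintro:hopf} follows by Proposition~\ref{propintro:criterion}. \qed

\subsection{Comments}
\begin{rem}[Product separability]
Taken alone, Item~\eqref{item:sep} of Proposition~\ref{prop:dihedral} says that certain products of cyclic subgroups of $D$ are separable. This is a special case of a theorem of You \cite{You}, which we did not use.
\end{rem}

\begin{rem}[Short hierarchically hyperbolic groups]
Mangioni and Sisto show that colourable short hierarchically hyperbolic groups are residually hyperbolic \cite[Subsection~4.5]{MS}. By their result and Proposition~\ref{propintro:criterion}, all these groups are Hopfian. This answers another question from \cite{MS} in the colourable case.
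\end{rem}

\end{document}
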